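# Quantum limit and noiseless amplification in shape changing collisions of solitons in mixed coupled nonlinear Schrödinger equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shape changing collisions in the mixed coupled nonlinear Schrödinger (CNLS) equations have been proposed as a means of amplification without noise. We obtain their exact noise figure $F$ in linearized quantum theory, for coherent input solitons and a signal launched in the focusing components. Every two soliton collision of gain $G>1$ has $F>2-1/G$, and this bound is sharp. The proposed amplifier therefore cannot beat the usual 3 dB limit. Three soliton collisions can: with two pump solitons, $F$ comes arbitrarily close to 1 at any gain, without squeezed inputs or phase locking to the signal. For two components and any number of pumps, the least excess noise $F-1$ falls off as the inverse pump energy, up to a squared logarithm.

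## I. Introduction

An optical amplifier degrades the signal that it restores. The degradation is measured by the noise figure $F$, the input signal-to-noise ratio divided by the output one. A linear, phase insensitive amplifier of power gain $G$ must have $F\ge 2-1/G$, which is the 3 dB limit at high gain [1]. Known ways around this limit are phase sensitive amplification [2], electro-optic feedforward [3] and nonlinear amplification. The last includes Yuen's photon number amplifier [4] and has been studied through general bounds and model devices [5].

Solitons offer another possibility. Consider the integrable mixed $N$-CNLS equations [6]

$$
iq_z+q_{tt}+2\langle q,q\rangle q=0,\qquad \langle x,y\rangle=x^\dagger\sigma y. \tag{1}
$$

Here $q\in\mathbb C^N$, and $\sigma$ is diagonal with $n$ entries $+1$ (focusing components) followed by $N-n$ entries $-1$ (defocusing components), $0<n<N$. Kanna, Lakshmanan, Tchofo Dinda and Akhmediev [7] found that a bright soliton of Eq. (1) can gain energy in all its components in a collision. They suggested that this amplification adds no noise, because it needs no external medium, but they did not calculate the noise.

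Later work treated linear couplings, bright-dark solitons and general multisoliton formulas [8]. Quantum fluctuations have been analysed for collisions of scalar solitons [9] and of focusing Manakov solitons [10], and scalar collisions have served for nondemolition measurement of photon number [11]. To our knowledge, the noise figure of the amplifier of Ref. [7] has not been determined.

In this paper we determine it for any number of solitons. With one pump soliton the infimum of $F$ at gain $G$ is exactly $2-1/G$. With two it is exactly 1. For $N=2$, let $F_{\min}$ be the infimum over all pump trains whose energy is at most $R$ times that of the signal. We show that

$$
\frac{1}{4(1+R)}\le\frac{F_{\min}-1}{1-1/G}\le\frac{180\ln^2R}{R}, \tag{2}
$$

where the upper bound holds for $R\ge720\,G(1+\ln4G)$.

Two of our tools are established ones: the factorization of vector soliton collisions [12] and the adjoint mode treatment of soliton noise [13]. We derive the forms needed for Eq. (1) in Appendices A and B.

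The rest of the paper runs as follows. Section II gives the collision law and Sec. III the noise formula. Sections IV and V treat two and three soliton collisions for $N=2$. Section VI extends the analysis to more solitons and components, and Sec. VII concludes.

## II. Soliton solutions and collision law

A regular bright soliton of Eq. (1) is

$$
q=x\varphi,\qquad \varphi=\sqrt{a/2}\;\mathrm{sech}[a(t-t_0-2vz)]\,e^{i[vt+(a^2-v^2)z]},\qquad 2a=\langle x,x\rangle>0. \tag{3}
$$

Its free parameters are $x\in\mathbb C^N$, $v$ and $t_0$. Its energy is $\int|q|^2dt=|x|^2$, and $k=a+iv$ is unchanged by collisions.

The signal has amplitude vector $x$ and energy $W=|x|^2$. It is overtaken by $M$ pumps with incoming amplitude vectors $y^{(j)}$ and parameters $k_j=a_j+iv_j$, where $v<v_1<\dots<v_M$. We put $W_j=|y^{(j)}|^2$ and $W_p=\sum_{j=1}^MW_j$. The case in which all pumps are slower than the signal follows by $t\to-t$.

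Appendix A shows that all such incoming data belong to a solution that is regular for all $z$ and $t$. The outgoing signal $x'$ is fixed, up to a phase, by

$$
x'\propto L_M(k)\cdots L_1(k)\,x,\qquad L_j(k)=(k-k_j)I+y^{(j)}y^{(j)\dagger}\sigma,\qquad \langle x',x'\rangle=\langle x,x\rangle . \tag{4}
$$

Direct expansion gives, for any vector $\xi$,

$$
\langle L_j\xi,L_j\xi\rangle=|k-k_j|^2\langle\xi,\xi\rangle+2a\,|\langle y^{(j)},\xi\rangle|^2. \tag{5}
$$

## III. Noise figure of a collision

Let $\Pi=(I+\sigma)/2$. Except in Sec. VI D, the signal enters in the focusing components, so that $\Pi x=x$ and $W=2a$. It is detected in the same components. The detected energy, the gain and the differential gain are

$$
E=|\Pi x'|^2,\qquad G=E/W,\qquad g=\partial E/\partial W .
$$

The derivative is taken with the direction of $x$, the velocities and the pumps held fixed. We assume $G>1$ and write $h=\sqrt{1-1/G}$.

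We work in the linearized quantum theory of solitons [13], which describes the leading order at large photon number. All inputs are coherent. The input fluctuation $\delta q$ is then white noise in every component, and $2\,\mathrm{Re}\int f^\dagger\delta q\,dt$ has variance $\hbar\int|f|^2dt$, where $\hbar$ is the normalized photon energy. The fluctuation evolves by the linearization of Eq. (1). Its projection on the adjoint mode of the outgoing signal is the fluctuation of $E$, whose variance we call $\hbar V$. All results below are exact statements about this model.

The input energy has the shot noise variance $\hbar W$. A small modulation of $W$ therefore has the noise figure

$$
F=\frac{V}{g^2W}. \tag{6}
$$

To find $V$, regard $E$ as the function of the incoming data given by Eq. (4). With the signal labelled $j=0$, write

$$
dE=\sum_{j=0}^M\Big[2\,\mathrm{Re}\,f_j^\dagger dy^{(j)}+\frac{\partial E}{\partial v_j}dv_j\Big],\qquad y^{(0)}=x.
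$$

Here $a_j$ varies with $y^{(j)}$ according to Eq. (3). Appendix B shows that

$$
V=\sum_{j=0}^M\Big[|f_j|^2+\frac{W_j}{12}\Big(\frac{\partial E}{\partial v_j}\Big)^2\Big]. \tag{7}
$$

Thus all amplitude components and velocities fluctuate independently. In units of $\hbar$, a term $2\,\mathrm{Re}(c\,dy^{(j)}_l)$ has variance $|c|^2$, and $dv_j$ has variance $W_j/12$.

## IV. Two soliton collision for the $N=2$ case

Take one pump $y=(y_1,y_2)$. The scaling and phase symmetries of Eq. (1) let us set $x=(1,0)$ and $y_1,y_2>0$. Define

$$
n_l=|y_l|^2,\qquad \Delta=k-k_1=\rho+i\delta,\qquad s=\langle y,x\rangle,\qquad D=|\Delta|^2+|s|^2 .
$$

By Eqs. (4) and (5), $x'=(\Delta x+sy)/\sqrt D$. Hence, near the chosen data,

$$
E=\langle x,x\rangle+|\Delta x_2+sy_2|^2/D. \tag{8}
$$

At the chosen data put

$$
p=n_1/D\in(0,1),\qquad \Gamma=G-1=pn_2,\qquad \tau=n_2\rho/D .
$$

Differentiation of Eq. (8) gives

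$$
dE=2\,\mathrm{Re}\Big[dx_1+\frac{y_1y_2\Delta}{D}dx_2+py_2\,dy_2+\frac{\Gamma(1-p)}{y_1}ds\Big]-2p\tau\,d\rho-\frac{2\Gamma\delta}{D}d\delta, \tag{9}
$$

where

$$
ds=y_1dx_1-y_2dx_2+dy_1^*,\qquad d\rho=\mathrm{Re}(dx_1-y_1dy_1+y_2dy_2),\qquad d\delta=dv-dv_1 .
$$

The coefficient of $2\,\mathrm{Re}\,dx_1$ is

$$
g=1-p\tau+\Gamma(1-p),
$$

and it contributes $g^2$ to $V$. The other contributions are

$$
\begin{aligned}
x_2:&\quad \Gamma(1-p)(1-2\tau)+\Gamma^2(1-p)^2n_2/n_1,\\
y_1:&\quad \Gamma^2(1-p)^2/n_1+2\Gamma p(1-p)\tau+p^2\tau^2n_1,\\
y_2:&\quad \Gamma p(1-\tau)^2,\\
v,v_1:&\quad V_v=\Gamma^2\delta^2(1+W_p)/(3D^2).
\end{aligned}
$$

We add them, using $1+n_2=n_1+2\rho$, $n_1=n_2+2a_1$ and $\Gamma\rho/n_1=\tau$. The sum is

$$
V-g^2=\Gamma\big[(1-p\tau)^2+\Gamma(1-p)^2\big]+\Gamma p(2-p)\tau^2+2a_1p^2\tau^2+V_v .
$$

The square bracket equals $[g^2+\Gamma p^2(1-\tau)^2]/G$. Therefore

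$$
V-\Big(2-\frac1G\Big)g^2=\frac{\Gamma^2p^2(1-\tau)^2}{G}+\Gamma p(2-p)\tau^2+2a_1p^2\tau^2+V_v. \tag{10}
$$

Every term on the right is nonnegative, and $V_v>0$ because $\delta\neq0$.

To approach equality, replace $y$ by $\sqrt\lambda\,y$ and let $\lambda\to\infty$ at fixed velocities. Then $p=O(1/\lambda)$ and $\tau=O(1)$, so the right side of Eq. (10) is $O(1/\lambda)$. Both $G$ and $g$ tend to $1+4n_1n_2/(n_1-n_2)^2$, which takes every value above 1. We have thus proved:

**Result 1.** *Every two soliton collision of gain $G>1$ has $F>2-1/G$. At each $G$, the infimum of $F$ is $2-1/G$.*

At best, then, a single pump acts as an ideal parametric amplifier whose idler is the defocusing component.

## V. Three soliton collision for the $N=2$ case

We now let a first pump prepare the signal and a second pump amplify it. The first pump is arbitrary, with $y_1,y_2>0$. We keep the symbols $n_l$ and $\Delta$ for it and restore a general $W$.

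The polarization of a soliton is the point $w=x_2/x_1$ of the unit disk, with normalized vector $u=(1,w)/\sqrt{1-|w|^2}$. We give the disk the hyperbolic metric $2|dw|/(1-|w|^2)$. Two polarizations at distance $r$ then satisfy $|\langle u,u_*\rangle|=\cosh(r/2)$.

### A. First pump

By Eq. (4), the first pump changes the signal polarization from $w_0$ to

$$
w_1=\frac{y_1^*y_2+(\Delta-n_2)w_0}{b-y_1y_2^*w_0},\qquad b=\Delta+n_1=k-iv_1+\tfrac12|y|^2 .
$$

Put $\tilde\Delta=k+k_1^*$. At $w_0=0$ we find $dw_1=-(w_1/b)\,d\chi$, with

$$
d\chi=dk-i\,dv_1+\tfrac12d|y|^2-b\Big(\frac{dy_1^*}{y_1}+\frac{dy_2}{y_2}\Big)-\frac{\Delta\tilde\Delta}{y_1y_2}dw_0 .
$$

Since $b-n_1=\Delta$, $b-n_2=\tilde\Delta$ and $dw_0=dx_2/\sqrt W$, the real part is

$$
\mathrm{Re}\,d\chi=da-\mathrm{Re}\Big[\frac{\Delta\,dy_1^*}{y_1}+\frac{\tilde\Delta\,dy_2}{y_2}+\frac{\Delta\tilde\Delta\,dx_2}{\sqrt W\,y_1y_2}\Big]. \tag{11}
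$$

The velocity fluctuations have dropped out. The term $da$ has variance $W/4$. The second term is independent of it and has variance $\mathcal NW/4$, where

$$
\mathcal N=\frac{|\Delta|^2}{Wn_1}+\frac{|\tilde\Delta|^2}{Wn_2}+\frac{|\Delta|^2|\tilde\Delta|^2}{W^2n_1n_2}. \tag{12}
$$

### B. Second pump

Let $u_*$ be any normalized polarization vector, and let $e_1=(1,0)$. Choose $u_p\propto e_1+u_*$ with $\langle u_p,u_p\rangle=1$, and take $y^{(2)}=\sqrt{2\lambda}\,u_p$ with any fixed $v_2>v_1$. As $\lambda\to\infty$,

$$
L_2/\lambda\to U=-I+2u_pu_p^\dagger\sigma .
$$

The matrix $U$ preserves $\langle\cdot,\cdot\rangle$ and sends $u_*$ to $e_1$. In this limit, therefore,

$$
E=2a\cosh^2(r/2), \tag{13}
$$

where $r$ is the distance from $w_*$ to $w_1$.

The second pump adds no noise in the limit. Indeed, $E/a$ is a smooth function of $w_1$, $y^{(2)}/\sqrt\lambda$ and $(k-iv_2)/\lambda$. The terms with $j=2$ in Eq. (7) are consequently $O(1/\lambda)$, and the other terms converge to those computed from Eq. (13).

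### C. Noise figure

Consider the geodesic through $w_1$ in the direction $\partial w_1/\partial a=-w_1/b$. Place $w_*$ on it behind $w_1$, at the distance $r$ for which $\cosh^2(r/2)=G$. Then $\tanh(r/2)=h$, and only $\mathrm{Re}\,d\chi$ changes $r$ at first order. Using $|b|^2-n_1n_2=|\Delta|^2+Wn_1$, we get

$$
dr=\frac{\vartheta}{a}\,\mathrm{Re}\,d\chi,\qquad \vartheta=\frac{W\sqrt{n_1n_2}}{|\Delta|^2+Wn_1}.
$$

Equation (13) gives $dE/E=da/a+h\,dr$. Combining this with Eqs. (11) and (12), we obtain for $\lambda\to\infty$

$$
g=G(1+h\vartheta),\qquad F=1+\Big(\frac{h\vartheta}{1+h\vartheta}\Big)^2\mathcal N. \tag{14}
$$

The convergence is locally uniform in $r$. At large finite $\lambda$, a small change of $r$ therefore makes the gain exactly $G$.

Finally, let $n_1$ and $n_2$ grow with $n_1-n_2=2a_1$ fixed. Then $\Delta$ and $\tilde\Delta$ stay fixed and $\mathcal N\to0$. This proves:

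**Result 2.** *Fix the signal, any gain $G>1$ and any velocities $v<v_1<v_2$. For every $\epsilon>0$ there is a regular three soliton collision with gain $G$, differential gain $g>G$ and noise figure $F<1+\epsilon$.*

For illustration, take $y=\sqrt W(\cosh\theta,\sinh\theta)$, so that the first pump has the same width as the signal. As $v_1\to v$, Eq. (14) becomes

$$
F=1+\frac{1-1/G}{(\cosh\theta+h\sinh\theta)^2}. \tag{15}
$$

This lies below $2-1/G$ for every $\theta>0$. For $G=100$ and $\theta=1$ it gives $F\approx1.13$, against the two soliton limit $1.99$.

The mechanism can be read from Eq. (11). The first pump erases the incoming polarization, and with it the idler vacuum noise. In its place it writes the signal's own amplitude $a$. The second pump converts that record into energy. The result does not depend on the overall optical phase or the arrival time of any soliton. It does not conflict with Ref. [1], because the output is nonlinear in the signal field.

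## VI. Extension to multisoliton collisions and multicomponent systems

### A. Least noise at a given pump energy

Here $N$, $n$ and $M$ are arbitrary. We use the noncompact symmetry of Eq. (1), in the spirit of the limits that conservation laws place on measurement [14].

Let $u_f$ and $u_d$ be Euclidean unit vectors along $\Pi x'$ and $(I-\Pi)x'$, and put $J=u_fu_d^\dagger+u_du_f^\dagger$. The matrix $e^{\epsilon J}$ preserves $\langle\cdot,\cdot\rangle$. Applying it to all incoming solitons therefore applies it to $x'$, so that

$$
dE/d\epsilon=2|\Pi x'|\,|(I-\Pi)x'|=2WGh .
$$

We can also compute this derivative from the $f_j$. Since $x^\dagger Jx=0$,

$$
WGh=\mathrm{Re}\,(f_0-gx)^\dagger Jx+\sum_{j\ge1}\mathrm{Re}\,f_j^\dagger Jy^{(j)} .
$$

The definition of $g$ gives $\mathrm{Re}\,x^\dagger f_0=gW$. Equation (7) then implies

$$
|f_0-gx|^2+\sum_{j\ge1}|f_j|^2\le V-g^2W .
$$

As $\|J\|=1$, the Cauchy–Schwarz inequality yields

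$$
F\ge1+\frac{G(G-1)}{g^2}\,\frac{W}{W+W_p}. \tag{16}
$$

For $n=1$ we can eliminate $g$. Let $w(k)$ be the defocusing part of $L_M(k)\cdots L_1(k)e_1$ divided by its first component. When $n=1$, two vectors of positive norm are never orthogonal. Equation (5) thus shows that $w$ is holomorphic with $|w|<1$ throughout $\mathrm{Re}\,k>0$.

Now $G=1/(1-|w|^2)$, $h=|w|$ and $g=G+2aG^2\,\mathrm{Re}(w^\dagger\partial_kw)$. The Schwarz–Pick lemma, applied to the component of $w$ along its value at the given $k$, gives $2a|w^\dagger\partial_kw|\le h/G$. Hence $|g-G|\le hG$, and we obtain:

**Result 3.** *Every collision obeys Eq. (16). With one focusing component, and for any number of pumps,*

$$
F\ge1+\Big(\frac{h}{1+h}\Big)^2\frac{W}{W+W_p}\ge1+\frac{1-1/G}{4}\,\frac{W}{W+W_p}. \tag{17}
$$

### B. A pump train that nearly attains the bound

Take $N=2$ and $a=1$, so that $W=2$. We first evaluate the algebraic formulas (4) and (7) at real amplitudes and zero velocities. There $E$ is even under complex conjugation combined with reversal of the velocities, so only real amplitude fluctuations contribute.

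Introduce $x_\pm=(x_1\pm x_2)/\sqrt2$ and $\zeta=x_-/x_+$. For pump $j$ take $y^{(j)}_+=\sqrt{A_j}$ and $y^{(j)}_-=\sqrt{B_j}$. Equation (4) becomes

$$
\zeta_j=\frac{a\zeta_{j-1}+B_j}{a+A_j\zeta_{j-1}},\qquad \zeta_0=1,\qquad E=2a\cosh^2\big(\tfrac12\ln\zeta_M\big). \tag{18}
$$

The fluctuations of $\ln a$, $\ln\zeta_0$, $\ln A_j$ and $\ln B_j$ are independent. Their variances are $1/W$, $1/W$, $1/A_j$ and $1/B_j$.

Let $Z\ge4G$, and define $r>0$ by $\cosh^2(r/2)=G$, so that $r<\ln Z$. Put

$$
M-1=\lceil r+\ln Z\rceil\le2\ln Z+1 .
$$

Let $\ell_1=-\ln Z,\dots,\ell_M=r$ be equally spaced, so that the spacing lies in $[1/2,1]$. We prescribe $\ln\zeta_j=(-1)^{j+1}\ell_j$. Then

$$
e^{-1}\le\zeta_{j-1}\zeta_j\le e\quad(j\ge2),\qquad \sum_{j\ge1}\zeta_j^{-1}\le\frac{2Z}{1-e^{-1/2}}<6Z .
$$

Set $H=48Z$ and $\epsilon_j=1/(H\zeta_j)$, so that $\epsilon_j\le1/48$ and $\sum\epsilon_j<1/8$. The prescribed sequence is produced by the pumps

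$$
A_1=Z,\quad B_1=1/Z;\qquad A_j=H(1-\epsilon_{j-1}),\quad B_j=H\zeta_{j-1}\zeta_j(1-\epsilon_j)\quad(j\ge2).
$$

Their total energy is $W_p=\sum(A_j+B_j)<360Z(1+\ln Z)$.

Differentiating Eq. (18), we find

$$
d\ell_1=\frac{(Z-1)\,d\ln a+d\ln B_1-Z\,d\ln A_1}{Z+1},
$$

$$
d\ell_j=(1-\epsilon_j-\epsilon_{j-1})\,d\ell_{j-1}\pm\big[(\epsilon_j-\epsilon_{j-1})\,d\ln a+(1-\epsilon_j)\,d\ln B_j-(1-\epsilon_{j-1})\,d\ln A_j\big].
$$

The fluctuation of $\zeta_0$ is absent. The slopes $s_j=\partial\ell_j/\partial\ln a$ satisfy $|s_j|\le1$ by induction. Hence $s_j\ge s_{j-1}-2(\epsilon_j+\epsilon_{j-1})$, and so $s_M\ge3/5-1/2>0$.

The first pump contributes at most $2/Z$ to the variance of $\ell_M$. Each later pump contributes at most $1/A_j+1/B_j<1/(12Z)$. Since $d\ln E=d\ln a+h\,d\ell_M$,

$$
F-1\le\frac{2h^2}{(1+hs_M)^2}\Big(\frac2Z+\frac{M-1}{12Z}\Big)<h^2\,\frac{5+\ln Z}{Z}.
$$

The quantities $G$ and $F$ are smooth near these data, and the inequalities are strict. We may therefore give the pumps small distinct velocities and restore the gain by a small change of $B_M$. This produces a true collision with the same bounds. Choosing $Z$ so that $R=180Z(1+\ln Z)$, and noting that $\ln R>5+\ln Z$, we arrive at:

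**Result 4.** *For $N=2$, $G>1$ and $R\ge720\,G(1+\ln4G)$, there is a regular collision of gain $G$ with $W_p\le RW$ and*

$$
F\le1+180\,(1-1/G)\,\frac{\ln^2R}{R}.
$$

Results 3 and 4 together give Eq. (2).

### C. Multicomponent case

Results 2 and 4 hold for all $N$ and $n$, by using one focusing and one defocusing component. The function $E$ is even in the unused components, so their noise does not enter.

Result 1 also holds for all $N$ and $n$. After a rotation in $U(n)\times U(N-n)$, the only new feature is a focusing part $y_\perp$ of the pump orthogonal to $x$. Put $n_3=|y_\perp|^2$. In Eq. (9), $ds$ gains the term $y_\perp^\dagger dx_\perp$ and $d\rho$ gains $-\mathrm{Re}\,y_\perp^\dagger dy_\perp$. These add $\Gamma^2(1-p)^2n_3/n_1+p^2\tau^2n_3$ to $V$.

The relations used in the summation become $1+n_2=n_1+n_3+2\rho$ and $n_1+n_3=n_2+2a_1$. The net effect is to add the nonnegative term $2\Gamma^2(1-p)^2n_3/n_1$ to the right side of Eq. (10).

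### D. Arbitrary input polarization

The examples of Ref. [7] populate both components of the signal. This amounts to supplying an idler, as in phase sensitive amplification [2], and Result 1 does not apply. Exact noiselessness is nevertheless impossible.

Let $x$ be arbitrary and detect the total energy, $E=|x'|^2$. Equations (6) and (7) still hold. If $F=1$, then $f_0=gx$ and all other derivatives in Eq. (7) vanish. The scaling symmetry of Eq. (1) then gives $E=gW$.

The symmetries $e^{\epsilon J}$ give $x'^\dagger Jx'=g\,x^\dagger Jx$ for every Hermitian $J$ that anticommutes with $\sigma$. Maximizing over $\|J\|\le1$ gives $|\Pi x'||(I-\Pi)x'|=g|\Pi x||(I-\Pi)x|$. It follows that

$$
\langle x',x'\rangle^2=E^2-4|\Pi x'|^2|(I-\Pi)x'|^2=g^2\langle x,x\rangle^2 .
$$

By Eq. (4), $g=1$ and $E=W$. Thus every collision that changes the signal energy has $F>1$.

## VII. Conclusion

We have determined the noise of amplification by shape changing collisions in the mixed CNLS equations. For a signal launched in the focusing components, the two soliton scheme of Ref. [7] obeys the same sharp limit $2-1/G$ as a linear amplifier. A second pump soliton removes this limit and brings the noise figure arbitrarily close to 1 at any gain. With one focusing component, the excess noise that remains is set by the pump energy, as in Eq. (2).

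The results concern small intensity modulations in the lossless model, at leading order in the photon number. The limit of large photon number is taken before that of large pump energy, and we have not estimated the higher order corrections. It also remains open whether the factor $\ln^2R$ in Eq. (2) is necessary.

## Appendix A: Regularity and asymptotic form of the multisoliton solution

We start from the determinant solution in Appendix B of Ref. [7]. Setting unused parameters to zero there allows any numbers of solitons and components. With $k_0=k$ and $\eta_j=k_j(t+ik_jz)$, it reads

$$
q=\sum_{j=0}^M\alpha_j\omega_j,\qquad (I+\mathcal AK)\,\omega=(e^{\eta_0},\dots,e^{\eta_M})^T,
$$

$$
\mathcal A_{ij}=\frac{e^{\eta_i+\eta_j^*}}{k_i+k_j^*},\qquad K_{ij}=\frac{\langle\alpha_i,\alpha_j\rangle}{k_i^*+k_j},\qquad \alpha_j\in\mathbb C^N. \tag{A1}
$$

**Elimination.** For an index $m$ define

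$$
\alpha_j^{[m]}=\alpha_j-\alpha_m\frac{K_{mj}}{K_{mm}}=\Big[I-\frac{2a_m}{k_j+k_m^*}\frac{\alpha_m\alpha_m^\dagger\sigma}{\langle\alpha_m,\alpha_m\rangle}\Big]\alpha_j. \tag{A2}
$$

The identity $(k_i^*+k_m)+(k_m^*+k_j)-2a_m=k_i^*+k_j$ gives

$$
K_{ij}-\frac{K_{im}K_{mj}}{K_{mm}}=\frac{\langle\alpha_i^{[m]},\alpha_j^{[m]}\rangle}{k_i^*+k_j}.
$$

So Gaussian elimination preserves the form of $K$. Eliminating a set $S$ of indices produces the vectors $\alpha_j^{[S]}=\alpha_j-\alpha_SK_{SS}^{-1}K_{Sj}$. When the pivot vector is proportional to $y^{(m)}$, the bracket in Eq. (A2) is the inverse of $L_m(k_j)/(k_j-k_m)$.

Given the incoming data, choose

$$
\alpha_j\propto L_M(k_j)\cdots L_{j+1}(k_j)\,y^{(j)}. \tag{A3}
$$

Eliminating in the order $M,M-1,\dots$ gives $\alpha_j^{[j+1,\dots,M]}\propto y^{(j)}$. All pivots are therefore positive, and $K$ is positive definite.

**Regularity.** The Cauchy matrix $[1/(k_i+k_j^*)]$ is also positive definite. Hence, for some $c>0$,

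$$
\det(I+\mathcal AK)\ge c\prod_j(1+|e^{\eta_j}|^2).
$$

Each monomial in the numerator of $q$ contains every $e^{\eta_j}$ and $e^{\eta_j^*}$ at most once, with at least one factor unpaired. Thus $q$ is regular, and $|q|\le C\sum_j\mathrm{sech}(\mathrm{Re}\,\eta_j)$.

**Asymptotics.** Near the path of soliton $j$, and for large $|z|$, each other $e^{\eta_i}$ is exponentially large or small. Let $S$ index the large ones. These are the faster solitons as $z\to-\infty$ and the slower ones as $z\to+\infty$.

In the limit, $(K\omega)_i=0$ for $i\in S$, and $\omega_i=0$ for $i\notin S\cup\{j\}$. Eliminating $S$ from $K$ and from the Cauchy matrix leaves

$$
q=\frac{\gamma e^{\eta_j}}{1+\langle\gamma,\gamma\rangle|e^{\eta_j}|^2/(2a_j)^2},\qquad \gamma=\alpha_j^{[S]}\prod_{i\in S}\frac{k_j-k_i}{k_j+k_i^*}.
$$

This is a soliton of the form (3). Incoming soliton $j$ is polarized along $y^{(j)}$, and the free scalar in Eq. (A3) sets its position and phase. For the outgoing signal $S$ is empty, so $x'\propto\alpha_0$. This proves Eq. (4).

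The discarded monomials are exponentially small relative to the denominator. So $q$ approaches the sum of the separate solitons exponentially fast in $L^2$. The same holds for derivatives with respect to the parameters, which only introduce polynomial factors in $t$ and $z$. Finally, Eq. (A2) is invertible and triangular, so either the incoming or the outgoing data may serve as coordinates on the family of solutions.

## Appendix B: Variance of the output energy

Write $(f,f')=2\,\mathrm{Re}\int f^\dagger f'dt$. The linearization of Eq. (1) is $\delta q_z=i\sigma\mathcal L\,\delta q$, where

$$
\mathcal L\,\delta q=\sigma\delta q_{tt}+2\langle q,q\rangle\sigma\delta q+4\sigma q\,\mathrm{Re}\langle q,\delta q\rangle .
$$

The operator $\mathcal L$ is symmetric for this product. Hence $(i\sigma T,\delta q)$ is independent of $z$ for any two solutions $T$ and $\delta q$. Every parameter derivative of the family (A1) is such a solution.

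Let $T$ be the derivative along $x'\to e^{-i\epsilon\Pi}x'$, with all other outgoing data fixed. Then $f=i\sigma T$ tends to $\Pi x'\varphi$ as $z\to+\infty$. This $f$ is the adjoint mode of Sec. III, and $(f,\delta q)$ is the fluctuation of $E$. Consequently

$$
V=\lim_{z\to-\infty}\int|f|^2dt .
$$

For detection of the total energy one uses $e^{-i\epsilon\sigma}$ in place of $e^{-i\epsilon\Pi}$.

The variation $T$ leaves every $k_j$ fixed. On the incoming side it therefore consists of time shifts $\delta t_j$ and of changes $\delta y^{(j)}$ with $\mathrm{Re}\langle y^{(j)},\delta y^{(j)}\rangle=0$. As $z\to-\infty$,

$$
f\to\sum_j\big[\tilde f_j\varphi_j+\delta t_j\,\sigma y^{(j)}\psi_j\big],\qquad \tilde f_j=i\sigma\,\delta y^{(j)},\qquad \psi_j=(-i\partial_t-v_j)\varphi_j .
$$

Here $\tilde f_j^\dagger y^{(j)}$ is real. The function $\psi_j$ is orthogonal to $\varphi_j$, and $\int|\psi_j|^2dt=a_j^2/3$. Hence

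$$
V=\sum_j\big[|\tilde f_j|^2+\delta t_j^2\,W_ja_j^2/3\big]. \tag{B1}
$$

To identify the coefficients, pair $f$ with an arbitrary parameter derivative $T'$. The derivative $T'$ grows at most linearly in $z$, so the exponentially small errors do not contribute. At $z\to+\infty$ the pairing equals $dE$.

At $z\to-\infty$ there are two kinds of terms. First,

$$
(\tilde f_j\varphi_j,T')\to2\,\mathrm{Re}\,\tilde f_j^\dagger dy^{(j)},
$$

because $\mathrm{Re}\int\varphi_j^*d\varphi_j\,dt=0$ and $\tilde f_j^\dagger y^{(j)}$ is real. Second, a single soliton has $\int q^\dagger\sigma(-i\partial_t-\bar v)q\,dt=2a(v-\bar v)$ for any constant $\bar v$. Varying this at $\bar v=v_j$ gives

$$
(\sigma y^{(j)}\psi_j,T')\to2a_j\,dv_j .
$$

Since the pairing is conserved, $\tilde f_j=f_j$ and $2a_j\delta t_j=\partial E/\partial v_j$. Substitution in Eq. (B1) gives Eq. (7).
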